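\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,array,tikz}
\usepackage{thm-restate}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\crg}{cr}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\title{The midrange crossing constant is less than $8/(9\pi^2)$\\ and crossing lemmas for book drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{midrange crossing constant} $\gamma$ is the best constant in the Crossing Lemma: the largest number such that every graph with $n$ vertices and $m$ edges has crossing number at least $(\gamma-o(1))m^3/n^2$ as $m/n\to\infty$. A construction of Pach and T\'oth from 1997 gives $\gamma\le 8/(9\pi^2)$, and Czabarka, Singgih, Sz\'ekely, and Wang asked whether equality holds. We prove that it does not, even for straight-line drawings. We also show that $\gamma$ determines the asymptotics of the $k$-planar crossing number of $K_n$ for large $k$. For $k$-page book drawings, we prove that the corresponding constant lies between $2/(3(k+1)^2)$ and $2/(3k^2)$. For convex drawings, we prove an asymptotically sharp crossing lemma in terms of the minimum degree, and we construct outer $\ell$-planar graphs that are denser, by a factor tending to $2/\sqrt3$, than those obtained by gluing cliques.
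\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crg(G)$ of a simple graph $G$ is the least number of crossings in a drawing of $G$ in the plane. The Crossing Lemma of Ajtai, Chv\'atal, Newborn, and Szemer\'edi \cite{ACNS82} and Leighton \cite{L83} states that $\crg(G)=\Omega(m^3/n^2)$ when $G$ has $n$ vertices and $m\ge 4n$ edges. Our subject is the best constant in this inequality,
\begin{equation}\label{eq:gamma}
\gamma:=\lim_{a\to\infty}\ \inf\left\{\frac{\crg(G)\,n^2}{m^3}: G \text{ has } n \text{ vertices and } m\ge an \text{ edges}\right\}.
\end{equation}
Pach, Spencer, and T\'oth \cite{PST00} proved that the least crossing number of a graph with $n$ vertices and $m$ edges is asymptotic to a fixed multiple of $m^3/n^2$ throughout the range $n\ll m\ll n^2$. This multiple is the \emph{midrange crossing constant}. It equals $\gamma$, because taking disjoint copies of $G$ does not change the quotient in (\ref{eq:gamma}).

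In 1997, Pach and T\'oth \cite{PT97} proved that $\gamma\ge 1/33.75$. Their lower bound has been raised several times \cite{PRTT06,A19,BK24}, and B\"ungener, Franz, Kaufmann, and Pfister \cite{BFKP25} obtained $\gamma\ge1/27.3$. For the upper bound, Pach and T\'oth spread points evenly over the plane and joined all pairs at distance less than a fixed threshold. This gives
\[
\gamma\le \frac{8}{9\pi^2}=0.09006\ldots,
\]
and as far as we know no better construction has appeared since (see the survey \cite{T25}). In 2020, Czabarka, Singgih, Sz\'ekely, and Wang \cite{CSSW20} verified this value by deleting the long edges from Moon's random spherical drawing of $K_n$ \cite{M65}, and posed the following problem.

\begin{ques}[\cite{CSSW20}]\label{ques:midrange}
Is $\gamma=8/(9\pi^2)$?
\end{ques}

Moon's drawing is asymptotically optimal for $K_n$, by the recent proof of the Harary--Hill conjecture \cite{O26,B26}, so a positive answer would be natural. In Section \ref{sect:plane}, we prove our main result, which shows that the answer is negative.

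\begin{restatable}{thm}{MainTheorem}\label{theorem:main}
The midrange crossing constant satisfies
\[
\gamma\le\frac{1721}{19200}=0.08963\ldots<\frac{8}{9\pi^2}.
\]
The same bound holds if only straight-line drawings are allowed.
\end{restatable}

The numerical gain is about half a percent, but the drawings are of a different kind from those in \cite{PT97}. Their vertices are concentrated in tiny clusters at the corners of a hexagonal tiling. We do not determine $\gamma$, and we do not expect our bound to be its exact value.

The constant $\gamma$ also governs drawings of complete graphs on many planes. The \emph{$k$-planar crossing number} $\crg_k(G)$ is the minimum of $\crg(G_1)+\dots+\crg(G_k)$ over all partitions of the edges of $G$ into $k$ graphs. In 2007, Shahrokhi, S\'ykora, Sz\'ekely, and Vrt'o \cite{SSSV07} drew $K_n$ on $k$ planes with about $n^4/(64k^2)$ crossings for large $k$. In Section \ref{sect:kplanar}, we identify the correct coefficient in terms of $\gamma$.

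\begin{restatable}{thm}{PlanesTheorem}\label{theorem:kplanar}
We have
\[
\lim_{k\to\infty}\ \lim_{n\to\infty}\frac{k^2\crg_k(K_n)}{n^4}=\frac{\gamma}{8}<\frac1{89}.
\]
\end{restatable}

For drawings in books we can say more. A \emph{convex drawing} has its vertices in convex position and its edges drawn as segments. A \emph{$k$-page book drawing} can be regarded as a convex drawing whose edges are divided into $k$ classes, called pages, where only crossings within a page count. Let $\nu_k(G)$ be the least number of crossings in a $k$-page book drawing of $G$, and define $\gamma_k$ by putting $\nu_k$ in place of $\crg$ in (\ref{eq:gamma}).

Shahrokhi et al.\ \cite{SSSV96,SSSV04} proved that $\gamma_k\ge1/(37k^2)$ and $\gamma_1\ge1/27$. In 2016, \'Abrego, Dandurand, Fern\'andez-Merchant, Lagoda, and Sapozhnikov \cite{ADFLS16} bounded book crossing numbers by means of the function $e_\ell(n)$, the largest number of diagonals of a convex $n$-gon such that each is crossed by at most $\ell$ of the others. (Graphs with such drawings are called \emph{outer $\ell$-planar}.) They found $e_\ell(n)$ for $\ell\le4$ and noted that gluing cliques gives about $\sqrt\ell\,n$ diagonals in general, although they did not believe this construction to be optimal. Aichholzer et al.\ \cite{AOO21} improved the lower bound on $\gamma_1$, and in 2025 Pfister \cite{P25} proved that $e_\ell(n)\le(\sqrt2+o(1))\sqrt\ell\,n$. Inserting Pfister's bound in the edge-removal inequality of \cite{ADFLS16} gives $\gamma_1\ge1/6$, and so $\gamma_k\ge1/(6k^2)$. In Section \ref{sect:books}, we gain a factor that tends to $4$, which is best possible.

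\begin{restatable}{thm}{BookTheorem}\label{theorem:books}
For any integer $k\ge1$ and any graph $G$ with $n$ vertices and $m\ge(k+1)n$ edges,
\[
\nu_k(G)\ge\frac{2\,(m-(k+1)n)^3}{3(k+1)^2n^2}.
\]
Moreover, $\dfrac{2}{3(k+1)^2}\le\gamma_k\le\dfrac{2}{3k^2}$.
\end{restatable}

On one page, the analogue of the Pach--T\'oth construction joins all pairs of vertices that are close along the polygon. It gives $\gamma_1\le1/3$, as does a union of cliques. Neither construction is optimal, and here we find the exact constant when the minimum degree takes the place of the average degree.

\begin{restatable}{thm}{ConvexTheorem}\label{theorem:convex}
Every graph $G$ with $n$ vertices and minimum degree at least $\delta$ satisfies
\[
\nu_1(G)\ge\left(\frac{\delta^3}{32}-O(\delta^2)\right)n,
\]
and the coefficient $1/32$ is best possible. Moreover, $\gamma_1\le1/4$.
\end{restatable}

For regular graphs the main term equals $m^3/(4n^2)$. We conjecture that $\gamma_1=1/4$, but we have not been able to prove the lower bound for arbitrary degree sequences. The construction behind Theorem \ref{theorem:convex} also confirms the belief expressed in \cite{ADFLS16} for all large $\ell$.

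\begin{cor}\label{cor:outer}
For any positive integers $\ell$ and $n\ge3$, $e_\ell(n)\ge\left(\frac{2}{\sqrt3}\sqrt\ell-3\right)n-O(\ell)$.
\end{cor}

Table \ref{table:comparison} compares these results with the best earlier bounds that we know.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Quantity & Earlier bound & New bound\\
\hline
$\gamma$ & $\le0.09006\ldots$ \cite{PT97,CSSW20} & $\le 0.08963\ldots$\\
\hline
$\lim_{k}\lim_n k^2\crg_k(K_n)/n^4$ & $\le1/64$ \cite{SSSV07} & $=\gamma/8<1/89$\\
\hline
$\gamma_k$ & $\ge1/(6k^2)$ \cite{ADFLS16,P25} & $\ge2/(3(k+1)^2)$\\
\hline
$\gamma_1$ & $\le1/3$ & $\le1/4$\\
\hline
$\liminf_\ell\liminf_n e_\ell(n)/(\sqrt\ell\,n)$ & $\ge1$ \cite{ADFLS16} & $\ge2/\sqrt3$\\
\hline
\end{tabular}
\end{center}
\caption{Earlier and new bounds.}
\label{table:comparison}
\end{table}

\section{The midrange crossing constant in the plane}\label{sect:plane}

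For a straight-line drawing $H$, we write $\crg(H)$ for the number of pairs of edges that cross. We prove Theorem \ref{theorem:main} by constructing one periodic drawing of bounded degree and then replacing each of its vertices by a large cluster.

\subsection{Replacing vertices by clusters}\label{sect:clusters}

Replacing each point by a flat cluster along a halving line is a standard way to draw complete graphs; see Aichholzer, Aurenhammer, and Krasser \cite{AAK06} and \'Abrego and Fern\'andez-Merchant \cite{AF07}. We need it for arbitrary graphs. Define the nondecreasing function
\[
\Phi(d):=\frac12\binom{\lfloor d/2\rfloor}{2}+\frac12\binom{\lceil d/2\rceil}{2}+\frac{\lfloor d/2\rfloor}{6}+\frac1{24}.
\]

\begin{lem}\label{lemma:clusters}
Let $H$ be a straight-line drawing with $p$ vertices, no three of them collinear, and $q$ edges. For any integer $s\ge1$, there is a straight-line drawing with $ps$ vertices, $qs^2+p\binom s2$ edges, and at most
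\[
\Bigl(\crg(H)+\frac q4+\sum_{v}\Phi(\deg v)\Bigr)s^4
\]
crossings.
\end{lem}

\begin{proof}
By rotating a line about a vertex $v$, we find a line $\lambda_v$ through $v$ that misses all other vertices and has $L_v=\lfloor(\deg v)/2\rfloor$ neighbors of $v$ on one side and $R_v=\lceil(\deg v)/2\rceil$ on the other. Replace $v$ by a cluster of $s$ points on a convex arc tangent to $\lambda_v$ at $v$, whose concave side faces the $L_v$ neighbors. Join two points if they are in the same cluster or in the clusters of two adjacent vertices. As the arcs shrink, every line through two points of the cluster of $v$ tends to $\lambda_v$. Take the arcs sufficiently short.

Four points determine at most one crossing, and we count crossings by the distribution of their four endpoints among the clusters.
\begin{itemize}
\item Four different clusters account for $\crg(H)s^4$ crossings.
\item Suppose two endpoints are in the cluster of $v$ and the others are in the clusters of distinct vertices $u,w\neq v$. The segment $uw$ avoids $v$, so both edges leave the cluster of $v$. They can cross only if $u$ and $w$ are neighbors of $v$ on the same side of $\lambda_v$. This gives at most $\binom s2s^2\bigl(\binom{L_v}2+\binom{R_v}2\bigr)$ crossings for each $v$.
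\item Two endpoints in each of two clusters give at most $q\binom s2^2$ crossings.
\item If exactly three endpoints are in the cluster of $v$, then the edge leaving the cluster starts at the middle one and goes to the concave side of the arc. This gives at most $\binom s3sL_v$ crossings for each $v$.
\item Each cluster contains $\binom s4$ crossings of its own edges.
\end{itemize}
Adding these counts and using $\binom sj\le s^j/j!$ proves the lemma.
\end{proof}

\subsection{A periodic drawing of degree 39}\label{sect:periodic}

Our starting point is the hexagonal tiling with all diagonals of all its hexagons, a drawing familiar from the study of graphs with at most four crossings per edge \cite{A19}. Applied to this drawing, Lemma \ref{lemma:clusters} only gives a constant of about $0.091$. However, once a vertex is split into several vertices, an edge has fewer crossings if it starts at the one that faces its destination. We therefore split each vertex into three, add some longer edges between vertices that face each other, and delete some edges between vertices that face away from each other.

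Tile the plane with regular hexagons of side $1$ and call their corners \emph{nodes}. We use four kinds of \emph{segments} between nodes (see Figure \ref{fig:node}a): the \emph{sides}, the \emph{short diagonals}, and the \emph{long diagonals} of the hexagons, and the \emph{zigzag segments}. A zigzag segment joins the ends of a path $vwxy$ of three sides in which $vw$ is parallel to $xy$. It passes through the midpoint of $wx$ and has one half in each of the two hexagons that contain $wx$. No segment passes through a third node. For each node, there are on average $1/2$ hexagons, $3/2$ sides, $3$ short diagonals, $3/2$ long diagonals, and $3$ zigzag segments.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \r in {0,120,240}{
\begin{scope}[rotate=\r]
\draw[gray!60] (0,0)--(1,0)--(1.5,0.866)--(1,1.732)--(0,1.732)--(-0.5,0.866)--cycle;
\draw[gray!60] (1,0)--(1.5,-0.866)--(2.5,-0.866)--(3,0)--(2.5,0.866)--(1.5,0.866)--cycle;
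\end{scope}}
\foreach \r in {0,120,240}{
\begin{scope}[rotate=\r]
\draw[very thick] (0,0)--(1,0);
\draw (0,0)--(30:1.732) (0,0)--(60:2) (0,0)--(90:1.732);
\draw[dashed] (0,0)--(2.5,0.866) (0,0)--(2.5,-0.866);
\end{scope}}
\fill (0,0) circle (2.5pt);
\node at (0,-3.2) {(a)};
\begin{scope}[xshift=7.5cm]
\foreach \r in {0,120,240}{\draw[gray!60] (0,0)--(\r:2.5);}
\draw[thick] (5:1.4)--(125:1.4)--(245:1.4)--cycle;
\draw[dotted,thick,->] (5:1.4)--++(-25:1.4) node[below] {$-25^\circ$};
\fill (5:1.4) circle (2.5pt) node[above] {$A$};
\fill (125:1.4) circle (2.5pt) node[left] {$B$};
\fill (245:1.4) circle (2.5pt) node[below right] {$C$};
\node at (0,-3.2) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The 18 segments at a node. The zigzag segments are dashed. (b) The triangle that replaces this node, magnified.}
\label{fig:node}
\end{figure}

Let $\rho$ be the counterclockwise rotation by $5^\circ$ and let $\varepsilon>0$ be small. For each node $v$ and each of the three sides $vw$ at $v$, place a vertex
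\[
[v,w]:=v+\varepsilon\,\rho(w-v).
\]
Each node is thus replaced by a small equilateral triangle (Figure \ref{fig:node}b). The straight-line drawing $H_\infty$ on these vertices has the following edges.
\begin{enumerate}
\item The three edges of each triangle.
\item For each side or short diagonal $vw$, all $9$ edges between the triangles of $v$ and $w$.
\item For each long diagonal $vw$ of a hexagon, $8$ of the $9$ edges between the triangles of $v$ and $w$. The omitted edge joins $[v,v']$ to $[w,w']$, where $vv'$ and $ww'$ are the sides at $v$ and $w$ that do not belong to this hexagon.
\item For each zigzag segment, with path $vwxy$, the single edge joining $[v,w]$ to $[y,x]$.
\end{enumerate}
We say that each edge in items 2--4 \emph{follows} the corresponding segment. A node is an end of $12$ sides and diagonals, so every vertex has degree $2+12\cdot3-1+2=39$.

\begin{prop}\label{prop:count}
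If $\varepsilon$ is small enough, then no edge of $H_\infty$ passes through a third vertex, and $H_\infty$ has on average $1057/2$ crossings per vertex.
\end{prop}

\begin{proof}
The drawing is invariant under all orientation-preserving symmetries of the tiling. Fix a node whose sides have directions $0^\circ$, $120^\circ$, and $240^\circ$, and let $A$, $B$, and $C$ be the corresponding vertices. The sides and diagonals at this node have as directions the twelve multiples of $30^\circ$, with the long diagonals at $60^\circ$, $180^\circ$, and $300^\circ$. The vertex $A$ has three edges in each of these twelve directions, except for $180^\circ$, where it has two. It also has one edge in each of the directions $\pm\theta$, where $\theta=\arctan(\sqrt3/5)\approx19.1^\circ$. (Here an edge is given the direction of the segment it follows, from which it differs by $O(\varepsilon)$.) The edges at $B$ and $C$ are obtained by rotating through $120^\circ$ and $240^\circ$.

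The edges of the triangle have directions congruent to $35^\circ$ modulo $60^\circ$, so none is parallel to a segment. This proves the first assertion. We now count the crossings per node in four cases.

\paragraph{Case 1.} The two edges follow segments with no common end. They cross if and only if the segments do.

In a hexagon, there are $6$ crossing pairs of short diagonals, $6$ crossing pairs of a short and a long diagonal, and $3$ crossing pairs of long diagonals. Per node they contribute
\[
\tfrac12(6\cdot9\cdot9+6\cdot9\cdot8+3\cdot8\cdot8)=555.
\]

For the zigzag segments, parametrize the boundary of a hexagon by arc length modulo $6$, with the nodes at the integers. The halves of zigzag segments in this hexagon are the chords from $i$ to $i\pm\frac32$, for integers $i$. The interior of the chord from $0$ to $\frac32$ is crossed by the three diagonals at the node $1$, of which two are short and one is long. It is also crossed by four halves of zigzag segments, the two ending at $1$ and the two ending at $\frac12$. At its midpoint, a zigzag segment crosses one side and one other zigzag segment. In total, it crosses $1$ side, $4$ short diagonals, $2$ long diagonals, and $9$ zigzag segments. Per node these crossings contribute
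\[
3\left(9+4\cdot9+2\cdot8+\tfrac92\right)=196.5.
\]

\paragraph{Case 2.} The two edges follow the same segment. Order the vertices of each of the two triangles by their coordinate perpendicular to the segment; there are no ties. Two edges cross if and only if their ends appear in opposite orders in the two triangles. Thus a side or a short diagonal carries $\binom32^2=9$ crossings. For the long diagonal in direction $180^\circ$, the vertex $A$ is the middle one, because $\sin245^\circ<\sin5^\circ<\sin125^\circ$. So the omitted edge joins the two middle vertices and would have had $2$ of the $9$ crossings. Per node this case contributes
\[
\left(\tfrac32+3\right)\cdot9+\tfrac32\cdot7=51.
\]

\paragraph{Case 3.} The two edges follow segments with exactly one common end. They can cross only near that node, and only if they start at different vertices of its triangle. By symmetry, it is enough to consider an edge at $A$ and an edge at $B$. The vector $A-B$ has direction $-25^\circ$. The two edges cross if and only if they go to the same side of the line $AB$ and the edge at $B$ makes the smaller angle with $A-B$. Table \ref{table:directions} lists the directions on each side by increasing angle with $A-B$. The two sides give $147$ and $109$ crossings, so per node this case contributes
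\[
3\,(147+109)=768.
\]

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|l|cccccccccc|c|}
\hline
Direction (degrees) & $-\theta$ & $0$ & $\theta$ & $30$ & $60$ & $90$ & $120-\theta$ & $120$ & $120+\theta$ & $150$ & Total\\
\hline
Edges at $A$ & 1&3&1&3&3&3&0&3&0&3& 20\\
Edges at $B$ & 0&3&0&3&3&3&1&3&1&3& 20\\
Earlier edges at $B$ & 0&0&3&3&6&9&12&13&16&17&\\
\hline
Crossings & 0&0&3&9&18&27&0&39&0&51&147\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|l|cccccc|c|}
\hline
Direction (degrees) & $-30$ & $-60$ & $-90$ & $-120$ & $-150$ & $-180$ & Total\\
\hline
Edges at $A$ & 3&3&3&3&3&2& 17\\
Edges at $B$ & 3&2&3&3&3&3& 17\\
Earlier edges at $B$ & 0&3&5&8&11&14&\\
\hline
Crossings & 0&9&15&24&33&28&109\\
\hline
\end{tabular}
\end{center}
\caption{The two sides of the line $AB$ in Case 3. In each column, the number of crossings is the number of edges at $A$ times the number of edges at $B$ in earlier columns.}
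\label{table:directions}
\end{table}

\paragraph{Case 4.} One of the edges belongs to a triangle. The edge $BC$ is crossed exactly by the edges at $A$ whose directions lie between $155^\circ$ and $215^\circ$. There are two in direction $180^\circ$ and three in direction $210^\circ$. Per node this case contributes $3\cdot5=15$.

\medskip
Altogether there are $555+196.5+51+768+15=1585.5$ crossings per node, which is $528.5$ per vertex.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}\label{sect:mainproof}

\MainTheorem*

\begin{proof}
Let $H$ be the part of $H_\infty$ induced by the $p$ vertices in a large disk. The edges of $H_\infty$ have bounded length, so as $p\to\infty$ the drawing $H$ has $(39/2-o(1))p$ edges and, by Proposition \ref{prop:count}, $(1057/2+o(1))p$ crossings. No edge passes through a third vertex. Hence a small perturbation removes all collinear triples without changing which pairs of edges cross.

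Apply Lemma \ref{lemma:clusters} and let both $p$ and $s$ tend to infinity. We obtain straight-line drawings with $n=ps$ vertices and $m=(20-o(1))ps^2$ edges, so $m/n\to\infty$. All degrees in $H$ are at most $39$, and
\[
\frac{1057}{2}+\frac{39}{8}+\Phi(39)=\frac{1057}{2}+\frac{39}{8}+\frac{171+190}{2}+\frac{19}{6}+\frac1{24}=\frac{8605}{12}.
\]
Thus these drawings have at most $(8605/12+o(1))ps^4$ crossings. Since $m^3/n^2=(8000-o(1))ps^4$, it follows that
\[
\gamma\le\frac{8605}{12\cdot8000}=\frac{1721}{19200}<0.09<\frac{8}{9\pi^2}.\qedhere
\]
\end{proof}

\subsection{Drawing $K_n$ on many planes}\label{sect:kplanar}

Block designs were used to construct $k$-planar drawings in \cite{SSSV07,ADH19}. We use a near-extremal graph for (\ref{eq:gamma}) as the block, together with Pippenger's theorem in the following form (see \cite{PS89} and \cite[Section 4.7]{AS16}). Fix $r$ and let $D\to\infty$. If every vertex of an $r$-uniform hypergraph is in $(1+o(1))D$ hyperedges, and every two vertices are in $o(D)$ common hyperedges, then some matching covers all but a fraction $o(1)$ of the vertices.

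\PlanesTheorem*

\begin{proof}
Averaging over the copies of $K_{n-1}$ in $K_n$ shows that $\crg_k(K_n)/\binom n4$ is nondecreasing in $n$. So $c_k:=\lim_{n}\crg_k(K_n)/n^4$ exists, and it is nonincreasing in $k$. Fix $0<\eta<\gamma$. By (\ref{eq:gamma}), there is a constant $a$ such that $\crg(G)\ge(\gamma-\eta)(m^3/n^2-a^3n)$ for every graph $G$. Adding this over the $k$ planes and using convexity gives $k^2c_k\ge(\gamma-\eta)/8$.

For the upper bound, we first find a graph $F$, with $p$ vertices and $q$ edges, such that
\begin{equation}\label{eq:block}
w:=\crg(F)+\sum_v(\deg v)^2\le(\gamma+2\eta)\frac{q^3}{p^2}.
\end{equation}
Take an optimal drawing of a graph with $q$ edges and large average degree $d$ whose quotient in (\ref{eq:gamma}) is at most $\gamma+\eta$. Split each vertex of degree more than $d^{3/2}$ into as few vertices of degree at most $d^{3/2}$ as possible, each receiving edges that are consecutive in the rotation. This creates no crossings and multiplies the number of vertices by $1+O(d^{-1/2})$. Now $\sum_v(\deg v)^2\le2qd^{3/2}=O(d^{-1/2}q^3/p^2)$, so (\ref{eq:block}) holds if $d$ is large.

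Let $F[s]$ be obtained from $F$ by replacing each vertex by $s$ vertices and each edge by $K_{s,s}$. Draw each $K_{s,s}$ as a bundle of $s^2$ parallel curves, completed by straight segments inside small disks around the vertices of $F$. This shows that $\crg(F[s])\le ws^4$.

Let $N\to\infty$ and $h=\lfloor Np/(2q)\rfloor$. Consider the hypergraph whose vertices are the edges of $K_N$ and the pairs $(v,i)$ with $v\in V(K_N)$ and $1\le i\le h$. For each $i$ and each copy $F'$ of $F$ in $K_N$, it has the hyperedge $E(F')\cup(V(F')\times\{i\})$. Since $2qhN^{p-2}\sim pN^{p-1}$, vertices of both kinds have degree $(1+o(1))pN^{p-1}/|\mathrm{Aut}(F)|$. Any two vertices are in $O(N^{p-2})$ hyperedges. By Pippenger's theorem, all but $o(N^2)$ edges of $K_N$ can be partitioned into $h$ graphs, each a vertex-disjoint union of copies of $F$. After we delete $o(N)$ vertices, the uncovered edges form a graph of maximum degree $o(N)$, which splits into $o(N)$ matchings.

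Replace each remaining vertex by $s$ vertices. Use one plane for each of the $h$ graphs, one for each matching, and one for all the copies of $K_s$. This draws the complete graph on $(1-o(1))Ns$ vertices, on $k_N=(1+o(1))Np/(2q)$ planes, with at most $(w/(2q)+o(1))N^2s^4$ crossings. The error terms do not depend on $s$. Letting $s\to\infty$ and using (\ref{eq:block}),
\[
k_N^2\,c_{k_N}\le\frac{wp^2}{8q^3}+o(1)\le\frac{\gamma+2\eta}{8}+o(1).
\]
Because $k_{N+1}/k_N\to1$ and $c_k$ is monotone, $\limsup_k k^2c_k\le(\gamma+2\eta)/8$. As $\eta$ was arbitrary, the limit is $\gamma/8$. It is less than $1/89$ by Theorem \ref{theorem:main}.
\end{proof}

\section{Crossing lemmas for book drawings}\label{sect:books}

Section \ref{sect:constructions} contains the constructions for Theorems \ref{theorem:books} and \ref{theorem:convex} and Corollary \ref{cor:outer}. The lower bounds are proved in Sections \ref{sect:lowerk} and \ref{sect:lower1}.

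\subsection{Upper bounds: constructions}\label{sect:constructions}

Label the vertices of a convex $n$-gon cyclically by $\mathbb Z_n$. As in the drawings of Bla\v zek and Koman (see \cite{DPS13}), we group the chords into parallel classes. \emph{Class $j$} consists of the chords $xy$ with $x+y\equiv j\pmod n$. It is a matching with between $n/2-1$ and $n/2$ chords.

Let $xy$ be in class $i$, with $0\le x<y<n$, and let $j\ne i$. The partner in class $j$ of a vertex $z$ with $x<z<y$ is $x+y-z+(j-i)$. This lies in $[x,y]$ for all but at most $|j-i|-1$ values of $z$. Hence $xy$ crosses at most $|j-i|-1$ chords of class $j$, and $r$ consecutive classes determine at most
\begin{equation}\label{eq:classes}
\frac n2\sum_{1\le i<j\le r}(j-i-1)=\frac n2\binom r3
\end{equation}
crossings. Giving $r$ consecutive classes to each of $k$ pages yields at least $kr(n/2-1)$ edges and at most $knr^3/12$ crossings. Letting $n\to\infty$ and then $r\to\infty$, we get
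\begin{equation}\label{eq:upperk}
\gamma_k\le\frac{2}{3k^2}.
\end{equation}

On one page, it is better to combine parallel classes with short chords. For integers $b\ge1$ and $n>8b$, let $S_{b,n}$ be the convex drawing formed by the \emph{short} edges, which join vertices at cyclic distance at most $b$, and the \emph{long} edges, which are the remaining chords in classes $1,\dots,2b$. Unions of zigzags of this kind appear among the multitriangulations studied by Pilaud and Santos \cite{PS09}.

\begin{prop}\label{prop:strip}
The drawing $S_{b,n}$ has maximum degree at most $4b$, and all but $O(b)$ of its vertices have degree $4b$. It has at most $2b^3n$ crossings, and each edge is crossed at most $3b(b-1)$ times.
\end{prop}

\begin{proof}
A vertex $x$ has $2b$ short edges. It also has $2b$ long edges unless $2x\equiv j+t\pmod n$ for some $1\le j\le2b$ and $|t|\le b$, which happens for $O(b)$ vertices.

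A short edge of length $t$ passes over $t-1$ vertices. Each of them is adjacent to the other $t$ vertices of the arc, so the edge is crossed at most $(t-1)(4b-t)\le3b(b-1)$ times. Exactly $\binom b2$ short edges pass over any vertex, so a long edge crosses at most $b(b-1)$ short edges. It crosses at most $\binom{2b-1}{2}=(2b-1)(b-1)$ long edges, for a total of at most $3b(b-1)$.

If two short edges cross, the gaps $g_1,g_2,g_3\ge1$ between their consecutive endpoints satisfy $g_1+g_2\le b$ and $g_2+g_3\le b$. So there are at most $n\sum_{g=1}^{b}(b-g)^2\le b^3n/3$ such crossings. There are at most $bn$ long edges, and hence at most $b^3n$ crossings between a short and a long edge. By (\ref{eq:classes}), there are at most $2b^3n/3$ crossings between long edges.
\end{proof}

The drawing $S_{b,n}$ has $2bn-O(b^2)$ edges, so
\begin{equation}\label{eq:upper1}
\gamma_1\le\frac{2b^3}{(2b)^3}=\frac14.
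\end{equation}
Taking $b=\lfloor\sqrt{\ell/3}\rfloor$ and removing the $n$ sides of the polygon proves Corollary \ref{cor:outer}. (The corollary is trivial if $b=0$ or $n\le8b$.)

\subsection{Lower bounds: any number of pages}\label{sect:lowerk}

Let $H$ be a convex drawing with vertices $1,\dots,n$ in order. To avoid boundary terms, repeat $H$ periodically along $\mathbb Z$, with no edges between different copies. A \emph{pair} is a pair of integers $x<y$, taken up to translation of both by a multiple of $n$. It belongs to \emph{row} $x$ and \emph{column} $y$, so there are $n$ rows and $n$ columns. Let $d^+(x)$ and $d^-(x)$ be the numbers of neighbors of $x$ that are larger and smaller than $x$. For any pair, whether or not it is an edge, define
\[
\alpha(x,y):=|\{z>y: xz \text{ is an edge}\}|,\qquad \beta(x,y):=|\{z<x: zy \text{ is an edge}\}|.
\]
Counting each crossing by the middle two of its four endpoints gives
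\begin{equation}\label{eq:middle}
\crg(H)=\sum_{x<y}\alpha(x,y)\,\beta(x,y).
\end{equation}
On the edges in row $x$, the function $\alpha$ takes each of the values $0,1,\dots,d^+(x)-1$ once. The same holds for $\beta$ and $d^-(y)$ in column $y$.

\BookTheorem*

\begin{proof}
For an integer $s$, let $T(s)$ be the number of pairs $(i,j)$ of positive integers with $i+j\le s+1$. Thus $T(s)=\binom{s+1}2$ for $s\ge0$, and $T(s)=0$ otherwise. Given integers $\alpha,\beta\ge0$, exactly $T(s-\alpha)$ of these pairs have $i>\alpha$, exactly $T(s-\beta)$ have $j>\beta$, and at most $\alpha\beta$ have neither property. Therefore
\begin{equation}\label{eq:triangle}
\alpha\beta\ge T(s)-T(s-\alpha)-T(s-\beta).
\end{equation}

Fix an integer $c\ge1$, and let $H$ be one page of a book drawing of $G$. Apply (\ref{eq:triangle}) to each term of (\ref{eq:middle}), with $s=c$ if $xy$ is an edge of $H$ and $s=c+1-(y-x)$ otherwise. On the edges in row $x$, the number $s-\alpha$ takes the values $c,c-1,\dots,c+1-d^+(x)$. The $j$th nonedge in this row has $y-x=j+d^+(x)-\alpha$, and so $s-\alpha=c+1-d^+(x)-j$. Hence $s-\alpha$ takes every integer value up to $c$ exactly once in each row, and the terms $T(s-\alpha)$ in a row add up to $\binom{c+2}3$. The same is true of the terms $T(s-\beta)$ in a column. The sum of $T(c+1-(y-x))$ over all pairs is $n\binom{c+2}3$. Consequently,
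\[
\crg(H)\ge\binom{c+1}2|E(H)|-n\binom{c+2}3-\sum_{\substack{x<y\\ xy\in E(H)}}T(c+1-(y-x)).
\]
A pair is an edge of at most one page, so the last sums for the $k$ pages total at most $n\binom{c+2}3$. This gives
\[
\nu_k(G)\ge\binom{c+1}2m-(k+1)\binom{c+2}3n.
\]
Put $z=m/((k+1)n)\ge1$ and $c=\lfloor2z\rfloor-1$. Then $2z-2\le c\le 2z-1$, and
\[
\nu_k(G)\ge(k+1)n\binom{c+1}2\left(z-\frac{c+2}3\right)\ge\frac23(k+1)n(z-1)^3.
\]
This is the first assertion. Together with (\ref{eq:upperk}), it implies the bounds on $\gamma_k$.
\end{proof}

\subsection{Lower bounds: the sharp constant on one page}\label{sect:lower1}

\ConvexTheorem*

\begin{proof}
The last assertion is (\ref{eq:upper1}). For sharpness, take $S_{b,n}$ and join each of the $O(b)$ vertices of degree less than $4b$ to all vertices at cyclic distance at most $2b$ from it. This adds $O(b^2)$ edges, each crossed $O(b^2)$ times. The resulting drawing has minimum degree at least $4b$ and at most $(4b)^3n/32+O(b^4)$ crossings.

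For the lower bound, let $H$ be a convex drawing of $G$, and keep the notation of Section \ref{sect:lowerk}. We may assume that $b=\lfloor\delta/4\rfloor\ge1$. Write the function $b^2-\frac12(2b-z)^2$ as $u(z)+v(z)$, where
\[
u(z)=\begin{cases}-b^2&\text{if } z\le0,\\ b^2-\frac12(2b-z)^2&\text{if } 0\le z\le2b,\\ b^2&\text{if } z\ge2b,\end{cases}
\qquad
v(z)=\begin{cases}2bz-\frac12z^2&\text{if } z\le0,\\ 0&\text{if } 0\le z\le2b,\\ -\frac12(z-2b)^2&\text{if } z\ge2b.\end{cases}
\]
The function $u$ is nondecreasing and $v\le0$. We use three inequalities:
\begin{align}
PQ&\ge u(P)+u(Q)+v(P)+v(Q)&&\text{for all real }P,Q,\label{eq:uv}\\
PQ&\ge u(P)+u(Q)&&\text{for all }P,Q\ge0,\label{eq:u}\\
PQ&\ge v(P)+v(Q)&&\text{for all real }P,Q.\label{eq:v}
\end{align}
The two sides of (\ref{eq:uv}) differ by $\frac12(P+Q-2b)^2$. Applying (\ref{eq:uv}) to $\min(P,2b)$ and $\min(Q,2b)$ gives (\ref{eq:u}). Inequality (\ref{eq:v}) is clear if $PQ\ge0$. If $Q<0<P$, put $P'=\max(P-2b,0)$; then $PQ\ge2bQ+P'Q\ge2bQ-\frac12Q^2-\frac12P'^2=v(Q)+v(P)$.

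We bound each term of (\ref{eq:middle}) from below by the sum of a share for its row and a share for its column. Let $D^\pm(x)=\min(d^\pm(x),4b)$.

\paragraph{Case 1.} Suppose $y-x>b$. If $xy$ is an edge, then by (\ref{eq:u}) we can give $u(\alpha)$ to the row and $u(\beta)$ to the column. Otherwise both shares are $0$.

\paragraph{Case 2.} Suppose $y-x=b-s$ with $0\le s\le b-1$. Put
\[
P_s=\max(D^+(x)-b,-s),\qquad Q_s=\max(D^-(y)-b,-s).
\]
At most $b-s$ neighbors of $x$ lie in $(x,y]$, so $\alpha\ge s+P_s\ge0$. Similarly $\beta\ge s+Q_s\ge0$, and thus
\[
\alpha\beta\ge s^2+sP_s+sQ_s+P_sQ_s.
\]
By (\ref{eq:v}) and (\ref{eq:uv}), we can give $\frac12s^2+sP_s+v(P_s)$ to the row, plus $u(P_s)=u(D^+(x)-b)$ if $xy$ is an edge. The column receives the corresponding amount with $Q_s$ in place of $P_s$.

\medskip
In both cases, the $u$-term of an edge in row $x$ is at least $u(\min(\alpha,D^+(x)-b))$, and this is positive when $\alpha\ge4b$. So row $x$ receives at least
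\begin{equation}\label{eq:row}
\sum_{s=0}^{b-1}\left(\tfrac12s^2+sP_s+v(P_s)\right)+\sum_{\alpha=0}^{D^+(x)-1}u\bigl(\min(\alpha,D^+(x)-b)\bigr).
\end{equation}
Each sum has $O(b)$ terms, and each summand is Lipschitz with constant $O(b)$. Replacing the sums by integrals over $[0,b]$ and $[0,D^+(x)]$ shows that (\ref{eq:row}) equals $b^3g(D^+(x)/b)+O(b^2)$, where $g:[0,4]\to\mathbb R$ is given by
\begin{align*}
g(1-z)&=-\tfrac56-\tfrac32z+\tfrac12z^2+\tfrac12z^3&&\text{for }0\le z\le1,\\
g(2+z)&=1+2z-\tfrac16z^3&&\text{for }-1\le z\le1,\\
g(3+z)&=\tfrac{17}6+\tfrac32z-\tfrac12z^2&&\text{for }0\le z\le1.
\end{align*}
In the same way, column $x$ receives at least $b^3g(D^-(x)/b)-O(b^2)$.

These formulas show that $g$ is increasing on $[2,4]$, that $g(2)=1$, and that $g(r)+g(4-r)\ge2$ for $0\le r\le4$. Hence $g(r)+g(r')\ge2$ whenever $r,r'\in[0,4]$ and $r+r'\ge4$. Every vertex has $D^+(x)+D^-(x)\ge4b$, so row $x$ and column $x$ together receive at least $2b^3-O(b^2)$. Adding over the $n$ vertices gives
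\[
\crg(H)\ge\bigl(2b^3-O(b^2)\bigr)n=\left(\frac{\delta^3}{32}-O(\delta^2)\right)n.\qedhere
\]
\end{proof}

\end{document}
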